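\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Algebraic multiplicities for tensors and hypergraphs]{On the algebraic multiplicities of the eigenvalues of tensors and hypergraphs}
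\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zheng proved that the algebraic multiplicity of the spectral radius of a connected uniform hypergraph is the number of its projective eigenvectors. We determine this multiplicity for every nonnegative tensor. We then treat the whole spectrum: the characteristic polynomial of any tensor factors over its weakly irreducible principal subtensors, with exponents that depend only on the zero pattern. For a hypergraph, each exponent is a stabilizing index times a Newton number. This gives the exact multiplicity of every nonzero eigenvalue of a hypergraph with general edge weights, and closed formulas for the adjacency, Laplacian and signless Laplacian characteristic polynomials of all power hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=(a_{i_1\cdots i_k})$ be a complex tensor of order $k\ge2$ and dimension $n$, and put $d=k-1$. It defines the $n$ forms
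\[
(\A\x^{d})_i=\sum_{i_2,\ldots,i_k}a_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k}=\sum_{|\alpha|=d}a_{i,\alpha}\x^{\alpha},\quad i\in[n].
\]
Only these forms matter below, so we take $\A$ to be symmetric in its last $d$ indices. Let $\e_1,\ldots,\e_n$ be the unit vectors. The \emph{pattern} of $\A$ is
\[
P=\{(i,\alpha): a_{i,\alpha}\neq0,\ \alpha\neq d\e_i\}.
\]
The digraph $D(\A)$ on $[n]$ has an arc from $i$ to $j$ when $\alpha_j>0$ for some $(i,\alpha)\in P$. The tensor is \emph{weakly irreducible} when this digraph is strongly connected, which includes the case $n=1$. We write $\A[S]$ for the principal subtensor on $S\subseteq[n]$, $|\A|$ for the entrywise modulus of $\A$, and $\alpha_S$ for the restriction of a vector $\alpha$ to $S$.

\begin{definition}[\cite{Lim05,Qi05}]
The \emph{characteristic polynomial} $\varphi_\A(\lambda)$ is the resultant of the forms $\lambda x_i^d-(\A\x^d)_i$, $i\in[n]$. Its roots are the \emph{eigenvalues} of $\A$, and the order of $\lambda$ as a root is its \emph{algebraic multiplicity} $\am(\lambda,\A)$. The nontrivial common zeros of these forms are the \emph{eigenvectors} for $\lambda$.
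\end{definition}

The eigenvectors for $\lambda$ form the \emph{projective eigenvariety} $\VV_\lambda(\A)\subseteq\mathbb P^{n-1}$. The largest modulus of an eigenvalue is the \emph{spectral radius} $\rho(\A)$. The group
\[
\mathbb G(\A)=\{\tau\in(\CC^*)^n:\tau^\alpha=\tau_i^d\text{ for all }(i,\alpha)\in P\}/\CC^*
\]
acts on every $\VV_\lambda(\A)$ by coordinatewise multiplication. Its order $s(\A)$ is the \emph{stabilizing index} of Fan, Bao and Huang \cite{FBH19}. Equivalently, $s(\A)$ is the index in $\{u\in\mathbb Z^n:\sum u_i=0\}$ of the lattice spanned by the vectors $\alpha-d\e_i$, $(i,\alpha)\in P$. It is finite when $\A$ is weakly irreducible \cite{FHB22}.

For a $k$-uniform hypergraph $H$ on $[n]$ with edge weights $w=(w_e)$, define the symmetric tensor $\A_w(H)$ by $(\A_w(H)\x^d)_i=\sum_{e\ni i}w_e\prod_{j\in e\setminus\{i\}}x_j$. Unit weights give the adjacency tensor $\A(H)$ \cite{CD12}. With $\mathcal D(H)$ the diagonal tensor of degrees, the Laplacian and signless Laplacian tensors are $\mathcal L(H)=\mathcal D(H)-\A(H)$ and $\mathcal Q(H)=\mathcal D(H)+\A(H)$. These three tensors have the same pattern, and they are weakly irreducible exactly when $H$ is connected. We put $s(H)=s(\A(H))$, and write $H[S]$ for the subhypergraph induced on $S$.

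Hu and Ye \cite{HY16} conjectured a lower bound for $\am(\lambda,\A)$ in terms of the eigenvariety. Fan \cite{Fan26} obtained $\am(\lambda,\A)\ge|\VV_\lambda(\A)|$ for weakly irreducible nonnegative $\A$ and $|\lambda|=\rho(\A)$. Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ26} have since proved a stronger form of the Hu--Ye bound for all tensors, by computing the multiplicity of the resultant hypersurface at an arbitrary point. For $\am(\lambda,\A)$ these results are inequalities. Zheng proved the following equalities, which Fan had conjectured.

\begin{theorem}[\cite{Zheng26}]\label{zheng}
If $H$ is a connected uniform hypergraph and $\rho=\rho(\A(H))$, then $\am(\rho,\A(H))=|\VV_\rho(\A(H))|=\am(0,\mathcal L(H))$.
\end{theorem}

The multiplicities of the other eigenvalues are known for special classes. Li, Su and Fallat \cite{LSF23} factored the characteristic polynomial of a hypertree into matching polynomials of its subtrees. Chen, van Dam and Bu \cite{CDB24} expressed the adjacency multiplicities of power hypergraphs through counts of closed walks, and Lin and Bu \cite{LB26} did the same for vertex expansions of graphs.

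In this paper we extend Theorem~\ref{zheng}, first to all nonnegative tensors and then to all eigenvalues. Call a strong component of a digraph \emph{terminal} if no arc leaves it. A \emph{Frobenius partition} $C_1,\ldots,C_r$ of $\A$ is obtained by choosing $C_j$ to be a terminal strong component of $D(\A[[n]\setminus(C_1\cup\cdots\cup C_{j-1})])$ until $[n]$ is exhausted. Each $\A[C_j]$ is then weakly irreducible.

\begin{theorem}\label{thmA}
Let $\A$ be a complex tensor with a Frobenius partition $C_1,\ldots,C_r$, and let $|\lambda|=\rho(|\A|)$. Then
\[
\am(\lambda,\A)=\sum_{j=1}^r(k-1)^{n-|C_j|}\,|\VV_\lambda(\A[C_j])|,
\]
and each $|\VV_\lambda(\A[C_j])|$ is $0$ or $s(\A[C_j])$. In particular, if $\A$ is nonnegative and weakly irreducible, then $\am(\lambda,\A)=|\VV_\lambda(\A)|=s(\A)$ for every eigenvalue $\lambda$ of modulus $\rho(\A)$.
\end{theorem}

The rest of the spectrum requires one more invariant of the pattern.

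\begin{definition}\label{defmu}
Let $S\subseteq[n]$ be nonempty and $T=[n]\setminus S$. The \emph{feedback monomials} of $S$ are the monomials $\y^{\alpha_T}$ with $(i,\alpha)\in P$, $i\in S$ and $\alpha_T\ne0$. For general values of the coefficients $z_j$ and $a_{j,\alpha}$, the polynomials
\begin{equation}\label{outer}
g_j(\y)=z_jy_j^d-\sum_{\alpha:\,(j,\alpha)\in P}a_{j,\alpha}\y^{\alpha_T},\quad j\in T,
\end{equation}
have $d^{|T|}$ common zeros in $\CC^T$, counted with multiplicity. Let $\mu_\A(S)$ be the number of these zeros at which every feedback monomial vanishes. In particular, $\mu_\A([n])=1$.
\end{definition}

Here and below, ``general'' means belonging to a suitable dense Zariski open set. Lemma~\ref{omega} shows that $\mu_\A(S)$ is well defined.

\begin{theorem}\label{thmB}
There is a unique way to assign a monic polynomial $\psi_\B$ to each weakly irreducible tensor $\B$ so that, for every complex tensor $\A$,
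\begin{equation}\label{main}
\varphi_\A(\lambda)=\prod_{S}\psi_{\A[S]}(\lambda)^{\,s(\A[S])\,\mu_\A(S)},
\end{equation}
where $S$ runs over the nonempty sets with $\A[S]$ weakly irreducible. Thus, for every $\lambda\in\CC$,
\[
\am(\lambda,\A)=\sum_S s(\A[S])\,\mu_\A(S)\,\ord_\lambda\psi_{\A[S]}.
\]
The factor $\psi_\B$ is an irreducible polynomial, depending only on the pattern of $\B$, evaluated at the numbers $\lambda-b_{i\cdots i}$ and the off-diagonal coefficients of $\B$. If $\B$ is nonnegative, then $\rho(\B)$ is a simple root of $\psi_\B$.
\end{theorem}

For a symmetric tensor the exponents can be read off a polyhedron. Its pattern has the form
\begin{equation}\label{sympat}
P=\{(i,\beta-\e_i):\beta\in E,\ \beta_i>0\}
\end{equation}
for a set $E$ of exponent vectors of degree $k$. For a hypergraph, $E$ consists of the indicator vectors of the edges. Given $S$ and $T=[n]\setminus S$, let $\Gamma$ be the convex hull of the orthants $\gamma+\mathbb R_{\ge0}^T$, where $\gamma$ runs over the vectors $k\e_j$, $j\in T$, and the nonzero vectors $\beta_T$, $\beta\in E$. For $U\subseteq T$, let $\Vol_U$ be $|U|!$ times the $|U|$-dimensional volume of $\mathbb R_{\ge0}^U\setminus\Gamma$, with $\Vol_\emptyset=1$. The \emph{Newton number} \cite{Kou76} of $\Gamma$ is
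\begin{equation}\label{newton}
\nu(S)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\Vol_U.
\end{equation}

\begin{theorem}\label{thmC}
If $\A$ is symmetric, then $\mu_\A(S)=\nu(S)$. For every $k$-uniform hypergraph $H$ the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $\mathcal T$ is any of $\A(H)$, $\mathcal L(H)$ and $\mathcal Q(H)$, then
\[
\varphi_{\mathcal T}(\lambda)=\prod_{H[S]\text{ connected}}\psi_{\mathcal T[S]}(\lambda)^{\,s(H[S])\,\nu(S)}.
\]
Moreover, $\nu(S)>0$ if and only if no edge has exactly one vertex outside $S$.
\item[{\rm(2)}] Let $w$ be general, and let $\lambda$ be any nonzero eigenvalue of $\A_w(H)$. Then all eigenvectors for $\lambda$ have the same support $S$, the hypergraph $H[S]$ is connected, and
\[
|\VV_\lambda(\A_w(H))|=s(H[S]),\qquad \am(\lambda,\A_w(H))=\nu(S)\,|\VV_\lambda(\A_w(H))|.
\]
\end{enumerate}
\end{theorem}

Both equalities of Theorem~\ref{zheng} concern the single factor $S=[n]$ in (1), for which $\nu(S)=1$. We do not give a closed form for the factors $\psi$ in general, and for special entries they may have repeated or common roots. We do compute them for power hypergraphs.

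For a simple graph $G$ and $k\ge3$, the \emph{power hypergraph} $G^{(k)}$ arises by inserting $k-2$ new vertices into each edge. Let $K$ be a connected subgraph of $G$, possibly a single vertex and not necessarily induced. Let $o(K)$ count the edges of $G$ with no end in $V(K)$, and let $c(K)$ count the edges of $G$ outside $K$ with both ends in $V(K)$. For a vertex $v$ of $G$ outside $K$, let $r_v$ be its number of neighbors in $V(K)$. Put $q=(k-1)^{k-2}$, $q_0=q-2k^{k-3}$ and, with $0^0=1$,
\[
m(K)=k^{|V(K)|-1+(k-3)|E(K)|}\;q^{o(K)}\,q_0^{c(K)}\prod_{v\in V(G)\setminus V(K)}\frac{(k-2)q^{r_v}+kq_0^{r_v}}{2}.
\]
Let $\Sigma(K)$ contain one signing of the edges of $K$ from each switching class, and let $A(K_\sigma)$ be the signed adjacency matrix. Let $D_K$ be the diagonal matrix of the degrees in $G$ of the vertices of $K$.

\begin{theorem}\label{thmD}
Let $H=G^{(k)}$ have $n$ vertices, and let $\mathcal T=\xi\mathcal D(H)+\eta\A(H)$ with $\xi,\eta\in\CC$ and $\eta\ne0$. Then
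\[
\varphi_{\mathcal T}(\lambda)=(\lambda-\xi)^{n(k-1)^{n-1}}\prod_{K}\prod_{\sigma\in\Sigma(K)}\det\left(\frac{\lambda I-\xi D_K}{\lambda-\xi}-\Big(\frac{\eta}{\lambda-\xi}\Big)^{k/2}A(K_\sigma)\right)^{m(K)},
\]
where $K$ runs over the connected subgraphs of $G$. The product over $\sigma$ does not depend on the choice of square root.
\end{theorem}

For example, the triangle with $k=3$ has adjacency characteristic polynomial $\lambda^{57}(\lambda^3-1)^{36}(\lambda^3-4)^9$.

The proof of Theorem~\ref{thmA} follows \cite{Zheng26} in combining Fan's local Poisson formula with an augmented Jacobian. A positive left null vector takes the place of symmetry. The model for Theorems~\ref{thmB} and~\ref{thmC} is the prime factorization of the principal $A$-determinant by Gelfand, Kapranov and Zelevinsky \cite[Chapter 10]{GKZ94}. Our factors are specializations of sparse resultants and $A$-discriminants, and in the symmetric case their theorem factors the product of the resultants of all principal subsystems. Resultants with vanishing coefficients are also studied in \cite{DJS20,Min03}. We compute the exponents directly and do not use these results.

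\section{Preliminaries}

The resultant of $n$ forms of degree $d$ in $n$ variables is a homogeneous polynomial in their coefficients, which vanishes exactly when they have a common projective zero. It satisfies $\Res(z_1x_1^d,\ldots,z_nx_n^d)=\prod_i z_i^{d^{n-1}}$. An invertible linear change of the variables, or of the forms, multiplies it by a nonzero constant; see \cite[Chapter 13]{GKZ94}. We need two further properties.

\begin{theorem}[\cite{HHLQ13,SSZ13}]\label{block}
Let $\emptyset\ne C\subsetneq[n]$, and suppose that for $i\in C$ the form $(\A\x^d)_i$ involves only variables indexed by $C$. Then
\[
\varphi_\A=\varphi_{\A[C]}^{\,d^{n-|C|}}\ \varphi_{\A[[n]\setminus C]}^{\,d^{|C|}}.
\]
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.2]{Fan26}}]\label{poisson}
Let $R=\CC[t]_{(t)}$, and let $F_1,\ldots,F_n\in R[x_1,\ldots,x_n]$ be forms of positive degree with nonzero resultant. Put $f_i=F_i|_{x_n=1}$. Suppose that at $t=0$ the forms $F_1,\ldots,F_{n-1}$ have no common projective zero with $x_n=0$. Then $Q=R[x_1,\ldots,x_{n-1}]/\langle f_1,\ldots,f_{n-1}\rangle$ is a finite free $R$-module, and
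\[
\ord_{t=0}\Res(F_1,\ldots,F_n)=\ord_{t=0}\det M,
\]
where $M$ is multiplication by $f_n$ on $Q$.
\end{theorem}

We use the latter in the following form, in which $t$ is treated as one more variable.

\begin{lemma}\label{local}
Let $F_1,\ldots,F_n\in\CC[t][x_1,\ldots,x_n]$ be forms of degree $d$ with nonzero resultant, and suppose that their zero set $Z\subseteq\mathbb P^{n-1}$ at $t=0$ is finite. Then
\[
\ord_{t=0}\Res(F_1,\ldots,F_n)=\sum_{\p\in Z}\dim_\CC\mathcal O_{(0,\p)}/\langle F_1,\ldots,F_n\rangle,
\]
where $\mathcal O_{(0,\p)}$ is the local ring of $\CC\times\mathbb P^{n-1}$ at $(0,\p)$ and the forms are dehomogenized in any chart containing $\p$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Since $Z$ is finite, at $t=0$ a general linear combination of the $F_i$ does not vanish identically on any given variety of positive dimension. Hence $n-1$ general combinations have finitely many common zeros at $t=0$. After linear changes of the forms and the variables, Theorem~\ref{poisson} therefore applies. By the Smith normal form, $\ord_{t=0}\det M$ is the dimension of
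\[
\operatorname{coker}M=R[x_1,\ldots,x_{n-1}]/\langle f_1,\ldots,f_n\rangle.
\]
This Artinian ring is the product of its localizations at the points $(0,\p)$, $\p\in Z$.
\end{proof}

\begin{lemma}\label{laplace}
Let $P$ be the pattern of a weakly irreducible tensor, and let $\omega_{i,\alpha}>0$ for $(i,\alpha)\in P$. The matrix $L$ with entries
\[
L_{ij}=\sum_{\alpha:\,(i,\alpha)\in P}\omega_{i,\alpha}(d\delta_{ij}-\alpha_j)
\]
has zero row sums and rank $n-1$, and its left kernel is spanned by a positive vector.
\end{lemma}

\begin{proof}
The row sums vanish because $|\alpha|=d$. An off-diagonal entry is negative on an arc of the digraph and zero otherwise. So for large $\kappa$ the matrix $\kappa I-L$ is nonnegative and irreducible, with all row sums equal to $\kappa$. Now apply the Perron--Frobenius theorem for matrices.
\end{proof}

The rows of $L$ lie in the span of the vectors $\alpha-d\e_i$, so the lemma also explains why $s(\A)$ is finite.

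We next recall some facts on multiplicities \cite[Chapter 4]{BH98}. If $J$ is generated by a system of parameters of a Cohen--Macaulay local ring $B$, then
\begin{equation}\label{assoc}
\operatorname{length}(B/J)=e(J;B)=\sum_{\mathfrak q}\operatorname{length}(B_{\mathfrak q})\,e(J;B/\mathfrak q),
\end{equation}
where $e$ is the Hilbert--Samuel multiplicity and $\mathfrak q$ runs over the minimal primes. In particular, this length does not change when nilpotent elements are added to the parameters.

For $m$ polynomials in $m$ variables, let $i_0(h_1,\ldots,h_m)$ be the colength of the ideal they generate in the local ring at the origin. It is upper semicontinuous in the coefficients, and additive when one of the $h_j$ is written as a product.

Finally, let $\mathcal M$ be a finite set of nonconstant monomials in variables $y_j$, $j\in T$, which contains a power of each variable. Form $\Gamma$ and $\Vol_U$ from the exponents of $\mathcal M$ as in the introduction. The ideal generated by $\mathcal M$ has Hilbert--Samuel multiplicity $\Vol_T$ (see \cite{Tei04}). A smaller ideal has at least this multiplicity, so \eqref{assoc} gives
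\begin{equation}\label{monomial}
i_0\big((h_j)_{j\in T}\big)\ge\Vol_T\quad\text{whenever all }h_j\in\langle\mathcal M\rangle.
\end{equation}

\begin{theorem}[\cite{Kou76}]\label{kou}
If $h$ is a general linear combination of the monomials in $\mathcal M$, then its Milnor number $i_0\big((\partial h/\partial y_j)_{j\in T}\big)$ equals $\sum_{U\subseteq T}(-1)^{|T\setminus U|}\Vol_U$.
\end{theorem}

Kouchnirenko's nondegeneracy condition holds for general $h$ by Bertini's theorem on the torus. If $\mathcal M$ contains a variable $y_j$, both sides are zero: the origin is not critical, and $\Vol_{U\cup\{j\}}=\Vol_U$ for $j\notin U$, as the region for $U\cup\{j\}$ is a pyramid of height one.

\section{Proof of Theorem \ref{thmA}}

We use the following part of the Perron--Frobenius theorem for tensors.

\begin{theorem}[\cite{FGH13,YY11}]\label{PF}
A weakly irreducible nonnegative tensor has a positive eigenvector, and the eigenvalue of any positive eigenvector is the spectral radius.
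\end{theorem}

The first half of the next proof is Wielandt's classical argument; for tensors it appears in \cite{YY11}.

\begin{lemma}\label{irr}
Let $\A$ be a weakly irreducible complex tensor, and let $\lambda$ be an eigenvalue of $\A$ with $|\lambda|\ge\rho(|\A|)$. Then $\am(\lambda,\A)=|\VV_\lambda(\A)|=s(\A)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $\mathbf v$ be a positive eigenvector of $|\A|$. Its eigenvalue $\rho=\rho(|\A|)$ is positive. Let $\p$ be an eigenvector of $\A$ for $\lambda$, scaled so that $\max_i|p_i|/v_i=1$. If $|p_i|=v_i$, then
\[
\rho v_i^d\le|\lambda p_i^d|=\Big|\sum_\alpha a_{i,\alpha}\p^\alpha\Big|\le\sum_\alpha|a_{i,\alpha}|\mathbf v^\alpha=\rho v_i^d.
\]
Equality holds throughout. Hence $|\lambda|=\rho$, all nonzero terms $a_{i,\alpha}\p^\alpha$ have the argument of $\lambda p_i^d$, and $|p_j|=v_j$ for every arc $(i,j)$. By strong connectivity this applies to every $i$. So $\p$ has no zero coordinate, and
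\begin{equation}\label{phase}
a_{i,\alpha}\p^{\alpha-d\e_i}=\frac{\lambda}{\rho}\,\omega_{i,\alpha},\qquad \omega_{i,\alpha}:=|a_{i,\alpha}|\mathbf v^{\alpha-d\e_i}>0,\quad(i,\alpha)\in P.
\end{equation}
The right-hand side does not depend on $\p$. Thus the coordinatewise quotient of two eigenvectors for $\lambda$ lies in $\mathbb G(\A)$. It follows that $\VV_\lambda(\A)$ is one free orbit, and $|\VV_\lambda(\A)|=s(\A)<\infty$.

Apply Lemma~\ref{local} to the forms $(\lambda+t)x_i^d-(\A\x^d)_i$. Near $(0,\p)$ we may divide the $i$-th form by $x_i^d$, obtaining
\[
G_i=\lambda+t-\sum_\alpha a_{i,\alpha}\x^{\alpha-d\e_i}.
\]
By \eqref{phase}, at $(0,\p)$ we have
\[
\frac{\partial G_i}{\partial t}=1,\qquad x_j\frac{\partial G_i}{\partial x_j}=\frac{\lambda}{\rho}L_{ij},
\]
with $L$ as in Lemma~\ref{laplace}. The columns of $L$ sum to zero, so the first $n-1$ of them span its column space. This space is the hyperplane orthogonal to a positive vector, and so it does not contain the all-ones vector. Therefore, on the chart $x_n=1$, the Jacobian of $G_1,\ldots,G_n$ with respect to $t,x_1,\ldots,x_{n-1}$ is nonsingular. Each point of $\VV_\lambda(\A)$ thus contributes $1$ in Lemma~\ref{local}.
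\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem~\ref{block} and induction on $r$ give
\[
\varphi_\A=\prod_{j=1}^r\varphi_{\A[C_j]}^{\,d^{n-|C_j|}}.
\]
The same identity holds for $|\A|$, so $|\lambda|\ge\rho(|\A[C_j]|)$ for every $j$. If $\lambda$ is an eigenvalue of $\A[C_j]$, then Lemma~\ref{irr} gives $\am(\lambda,\A[C_j])=|\VV_\lambda(\A[C_j])|=s(\A[C_j])$. Otherwise $\am(\lambda,\A[C_j])=|\VV_\lambda(\A[C_j])|=0$.
\end{proof}

\begin{corollary}
Let $H$ be a connected uniform hypergraph. Then $\rho(\A(H))$, $\rho(\mathcal Q(H))$ and the zero eigenvalue of $\mathcal L(H)$ all have algebraic multiplicity $s(H)$. If $0$ is an eigenvalue of $\mathcal Q(H)$, then also $\am(0,\mathcal Q(H))=s(H)$.
\end{corollary}

\begin{proof}
Let $\delta$ be the maximum degree and $\mathcal I$ the identity tensor. The tensor $\delta\mathcal I-\mathcal L(H)=|\delta\mathcal I-\mathcal Q(H)|$ has the all-ones eigenvector, so its spectral radius is $\delta$. Apply Lemma~\ref{irr} to $\A(H)$, $\mathcal Q(H)$, $\delta\mathcal I-\mathcal L(H)$ and $\delta\mathcal I-\mathcal Q(H)$.
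\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec4}

We fix a pattern $P$ and let the coefficients vary in a linear space $W$. Two choices are treated together. In the \emph{full family}, $W=\CC^P$ has coordinates $a_{i,\alpha}$. In the \emph{symmetric family}, which is defined when \eqref{sympat} holds, $W=\CC^E$ has coordinates $w_\beta$, and $a_{i,\beta-\e_i}=\beta_iw_\beta$. For $c=(z,a)\in X:=\CC^n\times W$, put
\[
F_i(c;\x)=z_ix_i^d-\sum_{\alpha:\,(i,\alpha)\in P}a_{i,\alpha}\x^\alpha,\quad i\in[n].
\]
We write $c+t\one$ for the result of adding $t$ to every $z_i$.

For nonempty $U\subseteq[n]$, let $F^U=(F_i^U)_{i\in U}$ be the system obtained by setting $x_j=0$ for $j\notin U$. Write $X=X_U\times X'_U$, where $X_U=\CC^U\times W_U$ carries the coordinates that occur in $F^U$. Put $\Phi_U=\Res(F^U)$ and $\Phi=\Phi_{[n]}$. Each $\Phi_U$ is homogeneous, and $\Phi_U(z,0)$ is a monomial with coefficient $1$. Hence $\Phi_U(c+t\one)$ is monic in $t$. A tensor $\A$ whose off-diagonal coefficients form a point $a\in W$ satisfies
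\[
\varphi_\A(\lambda)=\Phi(c_\A(\lambda)),\qquad c_\A(\lambda):=\big((\lambda-a_{i\cdots i})_i,\,a\big).
\]

Let $\mathcal C$ be the family of nonempty sets $S$ on which a tensor with pattern $P$ has a weakly irreducible principal subtensor, and let $s_S$ be the stabilizing index of that subtensor. For $S\in\mathcal C$, define
\[
\gamma_S:\big((\CC^*)^S/\CC^*\big)\times W_S\to X_S,\qquad(\x,a)\mapsto(z,a),\quad z_i=\sum_\alpha a_{i,\alpha}\x^{\alpha-d\e_i},
\]
where the sum is over the $\alpha$ supported in $S$ with $(i,\alpha)\in P$. The fiber of $\gamma_S$ over $c$ is the set of projective zeros of $F^S(c)$ with no zero coordinate. Let $\nabla_S$ be the Zariski closure of the image of $\gamma_S$.

\begin{lemma}\label{delta}
For $S\in\mathcal C$, the set $\nabla_S$ is a hypersurface in $X_S$. It is defined by an irreducible homogeneous polynomial $\Delta_S$ that involves every $z_i$ with $i\in S$, and that can be scaled so that $\Delta_S(z,0)$ is a monomial with coefficient $1$. With this scaling,
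\begin{equation}\label{prefactor}
\Phi=\prod_{S\in\mathcal C}\Delta_S^{m_S}
\end{equation}
for some integers $m_S\ge0$.
\end{lemma}

\begin{proof}
The set $\nabla_S$ is irreducible, and $\Phi_S$ vanishes on it. At $\x=(1,\ldots,1)$ and positive $a$, the matrix $(\partial z_i/\partial x_j)$ is $-L$, with $L$ as in Lemma~\ref{laplace}. Since the left kernel of $L$ is spanned by a positive vector, any $|S|-1$ of its rows are independent. So for each $i\in S$, the projection of $\nabla_S$ that forgets $z_i$ is dominant. Hence $\nabla_S$ is a hypersurface whose equation involves $z_i$. Homogeneity and the claim on $\Delta_S(z,0)$ follow because $\Delta_S$ divides $\Phi_S$. Different sets $S$ involve different sets of variables $z_i$, so no two of the $\Delta_S$ are proportional.

Let $\x$ be a nontrivial zero of $F(c)$ with support $U$. Let $S$ be any terminal strong component of the digraph of the principal subtensor on $U$. If $i\in S$, $(i,\alpha)\in P$ and $\alpha$ is supported in $U$, then $\alpha$ is supported in $S$. Therefore
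\begin{equation}\label{terminal}
\begin{gathered}
S\in\mathcal C,\qquad F^S(c;\x_S)=0,\qquad\Delta_S(c)=0,\\
\text{and all feedback monomials of $S$ vanish at }\x_{[n]\setminus S}.
\end{gathered}
\end{equation}
So $\prod_S\Delta_S$ vanishes wherever $\Phi$ does. This gives \eqref{prefactor} up to a constant, and setting $a=0$ shows that the constant is $1$.
\end{proof}

The next lemma transfers Theorem~\ref{thmA} from one point of $\nabla_S$ to a general point.

\begin{lemma}\label{generic}
Let $S\in\mathcal C$, and let $c$ be a general point of $\nabla_S$.
\begin{enumerate}
\item[{\rm(1)}] $\Delta_S(c+t\one)$ has a simple zero at $t=0$.
\item[{\rm(2)}] $F^S(c)$ has exactly $s_S$ projective zeros, and none has a zero coordinate.
\item[{\rm(3)}] For each such zero $\p$, the forms $F_i^S(c+t\one)$, $i\in S$, generate the maximal ideal of $\mathcal O_{(0,\p)}$.
\end{enumerate}
Moreover, if $\B$ is a nonnegative tensor on $S$ whose off-diagonal coefficients form a positive point of $W_S$, then $\rho(\B)$ is a simple root of $\Delta_S(c_\B(\lambda))$.
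\end{lemma}

\begin{proof}
The polynomial $\sum_i\partial\Delta_S/\partial z_i$ is nonzero, as one sees at $a=0$. Its degree is smaller than that of $\Delta_S$, so it does not vanish identically on $\nabla_S$. This proves (1).

By Lemma~\ref{delta} applied to the subsystem on $S$, the polynomial $\Phi_S$ is a power $\Delta_S^m$ times a product of polynomials $\Delta_U$ with $U\subsetneq S$. No $\Delta_U$ with $U\subsetneq S$ vanishes at $c$. Hence, by \eqref{terminal}, all projective zeros of $F^S(c)$ lie in the fiber of $\gamma_S$. This fiber is nonempty and finite, because the domain of $\gamma_S$ has the same dimension as $\nabla_S$. A group of order $s_S$ acts freely on it. Lemma~\ref{local} and (1) now give
\begin{equation}\label{lower}
m=\sum_\p\dim_\CC\mathcal O_{(0,\p)}/\langle F^S(c+t\one)\rangle\ \ge\ |\gamma_S^{-1}(c)|\ \ge\ s_S.
\end{equation}

Take any $\B$ as in the statement. Theorem~\ref{PF} shows that $c_\B(\rho(\B))\in\nabla_S$. So Theorem~\ref{thmA} gives
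\begin{equation}\label{upper}
s_S=\am(\rho(\B),\B)\ \ge\ m\cdot\ord_{\lambda=\rho(\B)}\Delta_S(c_\B(\lambda))\ \ge\ m.
\end{equation}
All inequalities in \eqref{lower} and \eqref{upper} are therefore equalities, which proves the remaining claims.
\end{proof}

We turn to the variables outside $S$. Put $T=[n]\setminus S$. The polynomials $g_j$ in \eqref{outer} arise from $F_j$, $j\in T$, by setting $x_i=1$ for $i\in S$. They depend only on the component $c'\in X'_S$ of $c$.

\begin{lemma}\label{omega}
Suppose that $T\ne\emptyset$. There is a dense Zariski open set $\Omega\subseteq X'_S$ such that
\[
Y=\{(c',\y)\in\Omega\times\CC^T:g_j(c';\y)=0\text{ for all }j\in T\}
\]
is finite and flat of degree $d^{|T|}$ over $\Omega$, and the subset $Y_0\subseteq Y$ on which all feedback monomials vanish is open and closed. The sum of the multiplicities of the zeros $\y$ of $g(c')$ with $(c',\y)\in Y_0$ is the same for all $c'\in\Omega$.
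\end{lemma}

\begin{proof}
Start with $\Omega=\{\Phi_T\neq0\}$. The terms of degree $d$ in the $g_j$ form the system $F^T$, so there are no zeros at infinity. Hence $Y$ is both projective and affine over $\Omega$, and so finite. It is then a complete intersection, finite over a smooth base of the same dimension, and so flat. Its degree is $d^{|T|}$ by B\'ezout's theorem.

If an irreducible component $Y'$ of $Y$ is not contained in $Y_0$, then $Y'\cap Y_0$ has dimension less than $\dim\Omega$. Remove from $\Omega$ the images of these finitely many closed sets. Then $Y_0$ is a union of components that is disjoint from the other components, so it is open and closed. As an open and closed subscheme of $Y$, it is finite and flat over the connected set $\Omega$. Its degree is therefore constant.
\end{proof}

Denote this constant by $\mu_W(S)$, and put $\mu_W([n])=1$. In the full family it is the number in Definition~\ref{defmu}.

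\begin{theorem}\label{factor}
In either family, $\displaystyle\Phi=\prod_{S\in\mathcal C}\Delta_S^{\,s_S\,\mu_W(S)}$.
\end{theorem}

\begin{proof}
Fix $S\in\mathcal C$. We must show that $m_S=s_S\,\mu_W(S)$. For $S=[n]$ this was shown in the proof of Lemma~\ref{generic}, so assume $T\neq\emptyset$. Fix $i_0\in S$ and work on the chart $x_{i_0}=1$.

For $\p\in(\CC^*)^S$, define a linear automorphism $c'\mapsto\p\cdot c'$ of $X'_S$ as follows. In the full family, multiply each $a_{j,\alpha}$ with $j\in T$ by $\p^{\alpha_S}$. In the symmetric family, multiply each coordinate $w_\beta$ of $X'_S$ by $\p^{\beta_S}$. Leave the other coordinates unchanged. In both cases
\begin{equation}\label{rescale}
F_j(c;\p,\y)=g_j(\p\cdot c';\y),\quad j\in T.
\end{equation}

Choose first a general $c_0\in\nabla_S$, and then a general $c'\in X'_S$. We may assume that $c_0$ satisfies Lemma~\ref{generic}, that $c=(c_0,c')$ satisfies $\Delta_U(c)\ne0$ for all $U\in\mathcal C\setminus\{S\}$, and that $\p\cdot c'\in\Omega$ for each of the $s_S$ zeros $\p$ of $F^S(c_0)$. By \eqref{prefactor} and Lemma~\ref{generic}(1),
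\begin{equation}\label{order}
m_S=\ord_{t=0}\Phi(c+t\one).
\end{equation}

We first list the zeros of $F(c)$. For any such zero, the terminal component in \eqref{terminal} must be $S$. So the zero has the form $(\p,\y)$, where $\p$ is a zero of $F^S(c_0)$ and $(\p\cdot c',\y)\in Y_0$. Conversely, for $i\in S$ the difference $F_i-F_i^S$ lies in the ideal of the feedback monomials, so every such pair is a zero of $F(c)$. In particular the zeros are finite in number.

Fix a zero $(\p,\y)$, and let $\ell(\p,\y)$ be the multiplicity of $\y$ as a zero of $g(\p\cdot c')$. Put
\[
B=\mathcal O_{(0,(\p,\y))}/\langle F_j(c+t\one):j\in T\rangle,\qquad J=\langle t,\ x_i-p_i\ (i\in S\setminus\{i_0\})\rangle B.
\]
By \eqref{rescale}, the ring $B/J$ has length $\ell(\p,\y)$. Hence $B$ is a complete intersection of dimension $|S|$, and so is Cohen--Macaulay. By Lemma~\ref{generic}(3), the $|S|$ elements $F_i^S(c+t\one)$ generate $J$, so they form a system of parameters of $B$.

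The morphism $(t,\x_S,\x_T)\mapsto(\x_S\cdot(c'+t\one),\x_T)$ sends $\operatorname{Spec}B$ into $Y$ and its closed point into $Y_0$. As $Y_0$ is open in $Y$, all of $\operatorname{Spec}B$ maps into $Y_0$. Thus the feedback monomials are nilpotent in $B$, and so are the differences $F_i-F_i^S$ for $i\in S$. By \eqref{assoc},
\[
\operatorname{length}B/\langle F_i(c+t\one):i\in S\rangle=\operatorname{length}B/J=\ell(\p,\y).
\]
The left-hand side is the contribution of $(\p,\y)$ in Lemma~\ref{local}. Using \eqref{order} and Lemma~\ref{omega}, we conclude that
\[
m_S=\sum_\p\sum_\y\ell(\p,\y)=s_S\,\mu_W(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Use the full family of the pattern of $\A$, and set $\psi_{\A[S]}(\lambda)=\Delta_S(c_\A(\lambda))$. This polynomial depends only on $\A[S]$, and it is monic by Lemma~\ref{delta}. Substituting $c_\A(\lambda)$ in Theorem~\ref{factor} gives \eqref{main}. The claim on $\rho(\B)$ is the last part of Lemma~\ref{generic}.

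For uniqueness, apply \eqref{main} to a weakly irreducible tensor $\B$. It determines $\psi_\B^{s(\B)}$, and hence the monic polynomial $\psi_\B$, from $\varphi_\B$ and the factors of smaller dimension. Induction on the dimension finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Assume that $P$ has the form \eqref{sympat}. In the symmetric family we have $g_j=\partial h/\partial y_j$, where
\begin{equation}\label{hdef}
h(\y)=\frac1k\sum_{j\in T}z_jy_j^k-\sum_{\beta\in E,\ \beta_T\neq0}w_\beta\,\y^{\beta_T}.
\end{equation}

\begin{lemma}\label{munu}
In both the full and the symmetric family, $\mu_W(S)=\nu(S)$.
\end{lemma}

\begin{proof}
We may assume $T\ne\emptyset$. Let $c'$ be general. The feedback monomials are the $\y^{\beta_T}$ with $\beta\in E$, $\beta_S\neq0$ and $\beta_T\ne0$. Suppose that they all vanish at a zero $\y$ of $g$ with support $U\ne\emptyset$. If $j\in U$, $\beta_j>0$ and $\beta_S\neq0$, then $\y^{\beta_T}=0$, and hence $\y^{\beta_T-\e_j}=0$. Thus $F_j^U(\y_U)=g_j(\y)=0$ for all $j\in U$. This forces $\Phi_U(c')=0$, which fails for general $c'$. So only the origin can contribute, and
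\[
\mu_W(S)=i_0\big((g_j)_{j\in T}\big).
\]

For $U\subseteq T$, let $n_U$ be the value of $i_0\big((g_j|_{\CC^U})_{j\in U}\big)$ at a general $c'$, with $n_\emptyset=1$. Put $\nu_U=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\Vol_{U'}$. We must show that $n_T=\nu_T$. In the symmetric family, Theorem~\ref{kou} applied to $h|_{\CC^U}$ gives $n_U=\nu_U$ for every $U$.

The full family contains the symmetric one, so there $n_U\le\nu_U$ by upper semicontinuity. Every monomial of $y_jg_j$ is a monomial of $h$. Additivity of $i_0$, the bound \eqref{monomial} and M\"obius inversion give
\[
\sum_{U\subseteq T}n_U=i_0\big((y_jg_j)_{j\in T}\big)\ \ge\ \Vol_T=\sum_{U\subseteq T}\nu_U.
\]
Hence $n_U=\nu_U$ for every $U$ in the full family too.
\end{proof}

Theorem~\ref{factor} thus has the same exponents in both families. By the induction used for uniqueness in Theorem~\ref{thmB}, the factors $\psi$ of a symmetric tensor can be computed in either family. From now on we use the symmetric one.

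\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion is Lemma~\ref{munu}, and the formula in (1) follows from Theorem~\ref{thmB}. Since $\nu(S)$ is the Milnor number of \eqref{hdef}, it is positive exactly when $h$ has no linear term. This means that no edge has exactly one vertex outside $S$.

We prove (2). The $F_i$ are the partial derivatives of $\frac1k\sum_iz_ix_i^k-\sum_ew_e\x^e$, where $\x^e=\prod_{i\in e}x_i$. Rescaling the variables therefore defines an action of $(\CC^*)^n$ on $X$,
\[
\tau*(z,w)=\big((\tau_i^kz_i)_i,\ (\tau^ew_e)_e\big),
\]
which preserves the number and the supports of the zeros of every $F^S$. It preserves each hypersurface $\Delta_S=0$, and so multiplies $\Delta_S$ by a character.

Consider the points that lie on two of these hypersurfaces, and the points at which, for some $S$, we have $\Delta_S=0$ but $F^S$ does not have exactly $s_S$ projective zeros. Let $N$ be the closure of the set of all such points. It is invariant under the action, and by Lemma~\ref{generic}(2) it has codimension at least two.

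The map $(\CC^*)^n\times W\to X$, $(\tau,w)\mapsto\tau*(\one,w)$, is \'etale. Pulling back along it preserves reducedness and codimension. Hence
\[
\Psi(w)=\prod_{S\in\mathcal C}\Delta_S(\one,w)
\]
is squarefree, and $N_1=\{w:(\one,w)\in N\}$ has codimension at least two in $W$. Also $\Psi(0)=1$, so $0\notin N_1$. A general line through the origin of $W$ therefore misses $N_1$. By generic smoothness of the projection from the origin, it meets the hypersurface $\Psi=0$ transversally.

Let $w$ be a point with nonzero coordinates on such a line. By homogeneity, $\prod_S\Delta_S(\lambda\one,w)$ is a power of $\lambda$ times $\Psi(w/\lambda)$. So a nonzero eigenvalue $\lambda$ of $\A_w(H)$ is a root of exactly one $\Delta_S(\lambda\one,w)$, and it is a simple root. By Theorem~\ref{factor},
\[
\am(\lambda,\A_w(H))=s(H[S])\,\nu(S).
\]

If an eigenvector for $\lambda$ has support $U$, then every connected component of $H[U]$ is terminal. By \eqref{terminal}, each of them equals $S$, so $U=S$. Conversely $\nu(S)>0$, so no edge has exactly one vertex outside $S$, and every zero of $F^S$ extends by zero to an eigenvector. Since $w/\lambda\notin N_1$, there are exactly $s(H[S])$ such projective zeros.
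\end{proof}

\begin{remark}
The factor $\nu(S)$ can exceed the local intersection multiplicity of an eigenvector. Let $H$ consist of two edges of size $4$ with one common vertex, let $w$ be general, and let $S$ be one of the edges. Then $s(H[S])=16$. Up to coefficients, $h$ is $y_1^4+y_2^4+y_3^4+y_1y_2y_3$, which has Milnor number $11$ and Tjurina number $10$. The eigenvalues belonging to $S$ thus have algebraic multiplicity $176$. The local intersection multiplicity of each of their $16$ eigenvectors is the Tjurina number, so the eigenscheme bound of \cite{DTZ26} gives $160$.
\end{remark}

\section{Proof of Theorem \ref{thmD}}

Let $H=G^{(k)}$. Every edge of $H$ has an inserted vertex that lies in no other edge. So $H[S]$ is connected exactly when $S$ is a single inserted vertex or $S=S_K:=V(K^{(k)})$ for a connected subgraph $K$ of $G$. In the latter case $H[S_K]=K^{(k)}$. We compute the exponent and the factor of $S_K$ in turn.

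\begin{lemma}\label{powerexp}
$s(K^{(k)})\,\nu(S_K)=m(K)$.
\end{lemma}

\begin{proof}
An element $\tau$ of $\mathbb G(\A(K^{(k)}))$ satisfies $\tau^e=\tau_i^k$ whenever $i$ lies in the hyperedge $e$. By connectivity all $\tau_i^k$ are equal. After one coordinate is normalized to $1$, the others are $k$-th roots of unity subject to $\tau^e=1$ for each hyperedge. These conditions are independent because of the inserted vertices. Hence
\[
s(K^{(k)})=k^{|S_K|-1-|E(K)|}=k^{|V(K)|-1+(k-3)|E(K)|}.
\]

A hyperedge disjoint from $S_K$ gives an exponent in the convex hull of the vectors $k\e_j$. Deleting these monomials from \eqref{hdef} changes neither $\Gamma$ nor, by Theorem~\ref{kou}, the Milnor number. What remains is a sum of polynomials in disjoint sets of variables, so $\nu(S_K)$ is the product of their Milnor numbers. There are three kinds of summand.

An edge of $G$ with no end in $V(K)$ contributes $\frac1k\sum_{l=1}^{k-2}z_ly_l^k$, in its inserted vertices. The Milnor number is $q$.

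An edge outside $K$ with both ends in $V(K)$ contributes
\begin{equation}\label{chord}
\frac1k\sum_{l=1}^{k-2}z_ly_l^k-w\pi,\qquad \pi=y_1\cdots y_{k-2}.
\end{equation}
By B\'ezout's theorem it has $q$ critical points, counted with multiplicity. They satisfy $z_ly_l^k=w\pi$ for all $l$. So at a critical point other than the origin, all coordinates are nonzero and
\begin{equation}\label{pisq}
\pi^2=w^{k-2}\big/\textstyle\prod_lz_l.
\end{equation}
Each of the two values of $\pi$ gives $k^{k-3}$ such points. At each of them, the Hessian with rows and columns scaled by the $y_l$ is $w\pi(kI-\one\one^{\rm T})$. This matrix has size $k-2$ and so is nonsingular. Hence the origin has multiplicity $q-2k^{k-3}=q_0$.

A vertex $v$ of $G$ outside $K$, with $r=r_v$, contributes
\[
h_v=\frac1kz_0y_0^k+\sum_{j=1}^r\Big(\frac1k\sum_{l=1}^{k-2}z_{jl}y_{jl}^k-w_jy_0\pi_j\Big),\qquad\pi_j=\prod_ly_{jl}.
\]
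The equations $\partial h_v/\partial y_{jl}=0$ define a free $\CC[y_0]$-algebra of rank $q^r$, whose fiber over $y_0=0$ is supported at the origin. As in Lemma~\ref{local}, the Milnor number is the order at $y_0=0$ of the determinant of multiplication by
\[
\frac{\partial h_v}{\partial y_0}=z_0y_0^{k-1}-\sum_{j=1}^rw_j\pi_j
\]
on this algebra. For $y_0\ne0$, the determinant is the product of the values of $\partial h_v/\partial y_0$ on the fiber, with multiplicities. That fiber is a product of $r$ critical schemes of polynomials \eqref{chord}, with $w=w_jy_0$.

The point where all $y_{jl}$ vanish has multiplicity $q_0^r$, and the value there is $z_0y_0^{k-1}$. The other points have total multiplicity $q^r-q_0^r$. At each of them, \eqref{pisq} shows that every $w_j\pi_j$ is $0$ or $\pm(w_j^k/\prod_lz_{jl})^{1/2}y_0^{(k-2)/2}$, and not all are $0$. For general coefficients these terms do not cancel, so the value has order $(k-2)/2$ in $y_0$. The Milnor number of $h_v$ is therefore
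\[
(k-1)q_0^r+\frac{k-2}{2}(q^r-q_0^r)=\frac{(k-2)q^r+kq_0^r}{2}.
\]
Multiplying all the factors gives $m(K)$.
\end{proof}

Suppose now that $K$ has an edge. Let $A_\sigma(b)$ be the adjacency matrix of $K$ with entry $\sigma_eb_e$ at the edge $e$, where the $b_e$ are variables. Put
\[
\chi_\sigma(z,b)=\det\big(\operatorname{diag}(z_i)_{i\in V(K)}-A_\sigma(b)\big).
\]
This polynomial depends only on the switching class of $\sigma$. Sign changes of the $b_e$ permute the classes transitively. So
\[
\prod_{\sigma\in\Sigma(K)}\chi_\sigma(z,b)=\Pi(z,\theta)
\]
is a polynomial in $z$ and the squares $\theta_e=b_e^2$. Let $\zeta_e$ be the product of the variables $z_l$ over the vertices $l$ inserted into $e$.

\begin{lemma}\label{powerfac}
The polynomial $\Delta_{S_K}$ equals $\Pi\big(z,(w_e^k/\zeta_e)_e\big)$ times a nonzero constant and a Laurent monomial in the $w_e$ and the variables $z_l$ of the inserted vertices.
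\end{lemma}

\begin{proof}
Apply Theorem~\ref{factor} with $k=2$ to the symmetric family of the graph $K$. The stabilizing index is $1$, and by connectivity $\nu(S)=0$ for every proper subset $S$. So each $\chi_\sigma$ is irreducible.

For a cycle $C$ of $K$, the coefficient of $\prod_{e\in E(C)}b_e\prod_{i\notin V(C)}z_i$ in $\chi_\sigma$ is $-2\prod_{e\in E(C)}\sigma_e$. The signs of the cycles determine the switching class \cite{Zas82}, and the coefficient of $\prod_iz_i$ is always $1$. So no two of the $\chi_\sigma$, $\sigma\in\Sigma(K)$, are proportional. A nonconstant factor of $\Pi$, written in terms of $b$, is invariant under sign changes and divisible by some $\chi_\sigma$. It is then divisible by all of them. Thus $\Pi$ is irreducible.

Let $\Lambda$ be the coordinate ring of $X_{S_K}$ with the $w_e$ and the variables $z_l$ of the inserted vertices inverted. In $\Lambda$, the element $\theta_e=w_e^k/\zeta_e$ can replace one variable $z_l$ of $e$ as a coordinate. So $\Pi$ remains irreducible in $\Lambda$. So does $\Delta_{S_K}$, since it involves the $z_i$ with $i\in V(K)$. It now suffices to show that $\Pi$ vanishes at every point of the image of $\gamma_{S_K}$ with all $w_e\ne0$.

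Let $\x$ be a zero of $F^{S_K}$ at such a point, with no zero coordinate. For an edge $e=ij$ of $K$, put $u_e=w_ex_ix_j\prod_lx_l\neq0$, the product being over its inserted vertices. The equations say that
\[
z_lx_l^k=u_e\quad\text{for $l$ inserted into $e$},\qquad z_ix_i^k=\sum_{e\ni i}u_e\quad\text{for }i\in V(K).
\]
The first of these gives $u_e^k=\theta_ex_i^kx_j^ku_e^{k-2}$, that is, $u_e^2=\theta_ex_i^kx_j^k$. Choose $v_i$ with $v_i^2=x_i^k$, and put $b_e=u_e/(v_iv_j)$. Then $b_e^2=\theta_e$ and $z_iv_i=\sum_{e=ij}b_ev_j$. Hence $\chi_\sigma(z,b)=0$ for the all-positive signing, and $\Pi(z,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
In Theorem~\ref{factor}, substitute $w_e=\eta$, together with $z_i=\lambda-\xi\deg_G(i)$ for $i\in V(G)$ and $z_l=\lambda-\xi$ for each inserted vertex $l$. A single vertex $i$ has $\Delta_{\{i\}}=z_i$. For the other connected sets we use Lemma~\ref{powerfac}, noting that
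\[
\frac{\theta_e}{(\lambda-\xi)^2}=\Big(\frac{\eta}{\lambda-\xi}\Big)^k.
\]
The exponents are given by Lemmas~\ref{munu} and~\ref{powerexp}. This proves the formula up to a nonzero constant times an integer power of $\lambda-\xi$. As $\lambda\to\infty$, every determinant in the formula tends to $1$, while $\varphi_{\mathcal T}$ is monic of degree $n(k-1)^{n-1}$. So the remaining factor is $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH98}
W. Bruns and J. Herzog,
\emph{Cohen--Macaulay Rings}, revised edition,
Cambridge University Press, Cambridge, 1998.

\bibitem{CDB24}
L. Chen, E. R. van Dam, and C. Bu,
\emph{Spectra of power hypergraphs and signed graphs via parity-closed walks},
arXiv:2302.10496.

\bibitem{CD12}
J. Cooper and A. Dutle,
\emph{Spectra of uniform hypergraphs},
Linear Algebra Appl. \textbf{436} (2012), 3268--3292.

\bibitem{DJS20}
C. D'Andrea, G. Jeronimo, and M. Sombra,
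\emph{The Canny--Emiris conjecture for the sparse resultant},
arXiv:2004.14622.

\bibitem{DTZ26}
M. L. Do\u{g}an, E. Tsigaridas, and Z. Zafeirakopoulos,
\emph{Resultant multiplicity via projective degrees and applications to tensor eigenvalues},
arXiv:2609.01268, 2026.

\bibitem{Fan26}
Y.-Z. Fan,
\emph{The multiplicity of eigenvalues of nonnegative tensors and hypergraphs},
arXiv:2410.20830v3, 2026.

\bibitem{FBH19}
Y.-Z. Fan, Y.-H. Bao, and T. Huang,
\emph{Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs},
Linear Algebra Appl. \textbf{564} (2019), 72--94.

\bibitem{FHB22}
Y.-Z. Fan, T. Huang, and Y.-H. Bao,
\emph{The dimension of eigenvariety of nonnegative tensors associated with spectral radius},
Proc. Amer. Math. Soc. \textbf{150} (2022), 2287--2299.

\bibitem{FGH13}
S. Friedland, S. Gaubert, and L. Han,
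\emph{Perron--Frobenius theorem for nonnegative multilinear forms and extensions},
Linear Algebra Appl. \textbf{438} (2013), 738--749.

\bibitem{GKZ94}
I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky,
\emph{Discriminants, Resultants and Multidimensional Determinants},
Birkh\"auser, Boston, MA, 1994.

\bibitem{HHLQ13}
S. Hu, Z.-H. Huang, C. Ling, and L. Qi,
\emph{On determinants and eigenvalue theory of tensors},
J. Symbolic Comput. \textbf{50} (2013), 508--531.

\bibitem{HY16}
S. Hu and K. Ye,
\emph{Multiplicities of tensor eigenvalues},
Commun. Math. Sci. \textbf{14} (2016), 1049--1071.

\bibitem{Kou76}
A. G. Kouchnirenko,
\emph{Poly\`edres de Newton et nombres de Milnor},
Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{LSF23}
H. Li, L. Su, and S. Fallat,
\emph{On a relationship between the characteristic and matching polynomials of a uniform hypertree},
arXiv:2306.16247.

\bibitem{Lim05}
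L.-H. Lim,
\emph{Singular values and eigenvalues of tensors: a variational approach},
in: Proceedings of the 1st IEEE International Workshop on Computational Advances in Multi-Sensor Adaptive Processing, 2005, pp. 129--132.

\bibitem{LB26}
G. Lin and C. Bu,
\emph{Spectral moments and characteristic polynomials of vertex expansion hypergraphs of graphs},
arXiv:2609.05897, 2026.

\bibitem{Min03}
M. Minimair,
\emph{Sparse resultant under vanishing coefficients},
J. Algebraic Combin. \textbf{18} (2003), 53--73.

\bibitem{Qi05}
L. Qi,
\emph{Eigenvalues of a real supersymmetric tensor},
J. Symbolic Comput. \textbf{40} (2005), 1302--1324.

\bibitem{SSZ13}
J.-Y. Shao, H.-Y. Shan, and L. Zhang,
\emph{On some properties of the determinants of tensors},
Linear Algebra Appl. \textbf{439} (2013), 3057--3069.

\bibitem{Tei04}
B. Teissier,
\emph{Monomial ideals, binomial ideals, polynomial ideals},
in: Trends in Commutative Algebra, Math. Sci. Res. Inst. Publ., vol. 51, Cambridge University Press, 2004, pp. 211--246.

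\bibitem{YY11}
Y. Yang and Q. Yang,
\emph{On some properties of nonnegative weakly irreducible tensors},
arXiv:1111.0713, 2011.

\bibitem{Zas82}
T. Zaslavsky,
\emph{Signed graphs},
Discrete Appl. Math. \textbf{4} (1982), 47--74.

\bibitem{Zheng26}
Y.-N. Zheng,
\emph{On two conjectures in spectral hypergraph theory},
arXiv:2601.04514, 2026.

\end{thebibliography}

\end{document}
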